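\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Forward scattering without parametrizations: sharp bounds on the Pomeron intercept and the Odderon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Analytic models of $pp$ and $\bar pp$ scattering draw their conclusions on $\sigma_{tot}$ and $\rho$ from a chosen parametrization. We replace the parametrization by a condition on the shape of the cross sections and derive optimal inequalities from the dispersion relations. Conclusions (1)--(3) assume that, once the secondary Reggeons are removed, $d\sigma_{tot}/d\ln s$ is convex in $\ln s$, as it is in the single Pomeron and maximal Odderon models.
(1) Four numbers measured at two energies bound the mean of $\Delta\sigma=\sigma_{\bar pp}-\sigma_{pp}$ between them. The maximal Odderon saturates the bound.
(2) If this mean is not negative, two values of $\rho$ limit the effective Pomeron intercept between 541 GeV and 13 TeV to $1+\epsilon<1.085$ (95\% C.L.).
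(3) For an arbitrary odd amplitude, $\rho_{pp}\ge\rho_{\bar pp}$ at 13 TeV would require $\sigma_{\bar pp}$ to lie below $83\pm12$ mb (ATLAS input) or $79\pm11$ mb (TOTEM input).
(4) If both cross sections rise without bound, their ratio tends to one in mean square, with no assumption that a limit exists. When their average is $k\ln^2s$, the largest allowed growth of $\Delta\sigma$ is $\ln^{3/2}s$, and not the $\ln s$ of the maximal Odderon. We find the best constant and approach it with amplitudes that are analytic, crossing symmetric and unitary in impact parameter.
\end{abstract}

\maketitle

\section{Introduction}

Forward elastic scattering cannot yet be computed from QCD. Analyticity, crossing and unitarity do, however, connect the two forward observables,
\begin{equation}
\sigma_{tot}=\frac{{\rm Im}\,F(s,0)}{s},\qquad \rho=\frac{{\rm Re}\,F(s,0)}{{\rm Im}\,F(s,0)} .
\end{equation}
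Analytic models exploit this connection by inserting a simple formula for $\sigma_{tot}$ in a dispersion relation and fitting its parameters.

\'Avila, Luna and Menon (ALM) \cite{alm} did so with the Donnachie--Landshoff (DL) Pomeron \cite{dl} and with the maximal Odderon \cite{ln} in the Kang--Nicolescu (KN) form \cite{kn}. They obtained the upper bound $1+\epsilon=1.094$ for the Pomeron intercept. They found that the $\rho$ data restrain the rise of $\sigma_{tot}$ and that the subtraction constant affects the fits. They also predicted $\rho_{pp}>\rho_{\bar pp}$ above $\sqrt s\approx70$ GeV.

Later fits widened the intercept bound to 1.109 \cite{lm}, and the LHC measurements \cite{totem,atlas} reopened the Odderon question. Martynov and Nicolescu \cite{mn}, and recently Prasza\l owicz \cite{pras}, describe these data with a maximal Odderon whose sign is opposite to that of ALM. Other authors find no need for a forward Odderon \cite{kmr13,cs}. Three observations motivate the present work.

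\begin{description}
\item[1.] Each of these conclusions belongs to a model with a few parameters. One would like to know which of them the data impose on every amplitude of a reasonable shape.

\item[2.] The odd amplitude has its own real subtraction constant, which shifts $\rho_{\bar pp}-\rho_{pp}$ and leaves both cross sections unchanged. The KN formulas of Ref.~\cite{alm} fix it implicitly. A general statement on the sign of this difference must eliminate it.

\item[3.] The Odderon is called maximal because $|\Delta\sigma|\lesssim\ln s$ is regarded as a theorem \cite{alm,fmo}. That result, and the related theorem $\sigma_{pp}/\sigma_{\bar pp}\to1$, rest on regular asymptotic behavior, such as a pure power of $\ln s$ or the existence of a limit \cite{eden,rs,tl,gt}. (Further sufficient conditions are given in Ref.~\cite{vm}.) What experiment suggests is only that both cross sections rise.
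\end{description}

We treat the three points with one representation of the real parts. Points 1 and 2 lead to Theorem 1, and point 3 to Theorems 2 and 3. To our knowledge these theorems are new. We perform no fits: all numerical results are short arithmetic on published values.

Section II lists the data. Section III contains the theorems and their proofs. The bounds are evaluated in Sec.~IV and discussed in Sec.~V.

\section{Experimental information and ensembles}

We use the three energies of Table~\ref{data}. Both channels were measured at the ISR. Only $\bar pp$ is available at 541 GeV, and only $pp$ at 13 TeV. The ATLAS and TOTEM cross sections disagree, and TOTEM quotes two values of $\rho$, obtained from different ranges of $t$. We therefore form three ensembles that differ only in the 13 TeV entry. Errors are treated as independent and added in quadrature.

\begin{table}[h]
\caption{Input data.}\label{data}
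\begin{ruledtabular}
\begin{tabular}{lcccc}
Source & Channel & $\sqrt s$ (GeV) & $\sigma_{tot}$ (mb) & $\rho$\\ \hline
ISR \cite{isr} & $pp$ & 52.8 & $42.4\pm0.3$ & $0.077\pm0.009$\\
ISR \cite{isr} & $\bar pp$ & 52.8 & $43.3\pm0.4$ & $0.106\pm0.016$\\
UA4, UA4/2 \cite{ua4} & $\bar pp$ & 541 & $62.2\pm1.5$ & $0.135\pm0.015$\\
Ensemble I: ATLAS \cite{atlas} & $pp$ & 13000 & $104.7\pm1.1$ & $0.098\pm0.011$\\
Ensemble II: TOTEM \cite{totem} & $pp$ & 13000 & $110.5\pm2.4$ & $0.10\pm0.01$\\
Ensemble III: TOTEM \cite{totem} & $pp$ & 13000 & $110.5\pm2.4$ & $0.09\pm0.01$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Analytical approach}

\subsection{Analyticity relations}

Let $j=1$ denote $pp$ and $j=2$ denote $\bar pp$. We neglect spin and electromagnetic effects. Put $\nu=s-2m_p^2$ (in GeV$^2$), $y=\ln\nu$, and
\[
F_j/\nu=R_j+i\sigma_j,\qquad R_j=\rho_j\sigma_j .
\]
The flux factor differs from $\nu$ by a relative $O(\nu^{-2})$, which we absorb in $\sigma_j$. A subscript $+$ denotes the average over the two channels, $\Delta\sigma=\sigma_2-\sigma_1$, and $\Delta\rho=\rho_2-\rho_1$. Primes are derivatives with respect to the argument.

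Split the twice subtracted forward dispersion relation at a fixed $y_0$. The subtractions, poles and cuts below $y_0$ contribute to $F_1$ a real function that is analytic for $|\nu|>e^{y_0}$ and grows at most linearly. Hence, for $y>y_0+1$,
\begin{equation}\label{dr}
R_1(y)=c+\frac{K_0}{\nu}+\frac1\pi\,{\rm P}\!\int_{y_0}^\infty\left[\frac{\sigma_1(x)}{e^{x-y}-1}+\frac{\sigma_2(x)}{e^{x-y}+1}\right]dx+O(\nu^{-2}).
\end{equation}
The formula for $R_2$ follows from $1\leftrightarrow2$ and $c\to-c$.

Let $g=(g_1,g_2)$ be a pair of continuous, piecewise $C^1$ functions on the real line, with $\int(|g_j|+|g_j'|)e^{-|x|}dx<\infty$. With $q=e^{-|x-y|}$, define
\begin{align}
\Omega(y)&=c+\frac1\pi\int_{y_0}^y(g_2-g_1)\,dx,\label{om}\\
P_1(y)&=\frac1\pi\int_{-\infty}^{\infty}\left[g_1'(x)\ln\frac1{1-q}+g_2'(x)\ln(1+q)\right]dx,\label{P}
\end{align}
and define $P_2$ by $1\leftrightarrow2$. Finally, let
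\begin{equation}\label{hat}
\hat R_1=P_1+\Omega,\qquad \hat R_2=P_2-\Omega .
\end{equation}

\medskip\noindent{\bf Lemma.} {\it If $\sigma_j=g_j$ for $y\ge y_0$, then $R_j=\hat R_j+K/\nu+O(\nu^{-2})$, with the same real constant $K$ in both channels.}

\medskip\noindent{\it Proof.} For $x\ne y$,
\[
\frac1{e^{x-y}-1}=-\theta(y-x)+\partial_x\ln(1-q),\qquad
\frac1{e^{x-y}+1}=\theta(y-x)-\partial_x\ln(1+q).
\]
In Eq.~(\ref{dr}) the step functions, together with $c$, give $\Omega$. Integrating the other terms by parts gives Eq.~(\ref{P}), restricted to $x>y_0$. The boundary terms at $x=y\pm0$ cancel, because $g_1$ is locally Lipschitz. The boundary term at $y_0$ is $[g_1(y_0)+g_2(y_0)]e^{y_0}/\pi\nu+O(\nu^{-2})$. The part $x<y_0$ of Eq.~(\ref{P}) is $(\pi\nu)^{-1}\int_{-\infty}^{y_0}e^x(g_1'+g_2')\,dx+O(\nu^{-2})$. Both $1/\nu$ terms are symmetric under $1\leftrightarrow2$ and can be absorbed in $K$. $\square$

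\medskip
The two kernels in Eq.~(\ref{P}) are {\it positive} and even in $x-y$. Expanding the logarithms gives
\begin{equation}\label{mass}
\int_{-\infty}^\infty\ln\frac1{1-q}\,dx=\frac{\pi^2}3,\qquad \int_{-\infty}^\infty\ln(1+q)\,dx=\frac{\pi^2}6 .
\end{equation}
Their sum is Bode's kernel $\ln\coth(|x-y|/2)$ \cite{bode}. The positivity of the even real part has been studied by Martin and Wu \cite{mw}. For powers and logarithms of $s$, Eq.~(\ref{hat}) reproduces the derivative relations \cite{bks,kn}, and $K$ is the subtraction constant of ALM.

\subsection{Theorems at finite energies}

Take $y_A<y_B$, let $L=y_B-y_A$, and let $\langle\,\cdot\,\rangle$ be the mean over $[y_A,y_B]$. Define
\begin{align}
S[g]&=\hat R_1(y_B)+\hat R_2(y_A)-\frac\pi L\,[g_1(y_B)-g_2(y_A)]-\left(\frac L\pi+\frac\pi L\right)\langle g_2-g_1\rangle,\label{S}\\
E[g]&=\hat R_+(y_B)+\hat R_+(y_A)-\frac\pi L\,[g_+(y_B)-g_+(y_A)].\label{E}
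\end{align}
Both are linear in $g$ and independent of $c$.

\medskip\noindent{\bf Theorem 1.} {\it
(i) If $g_1'$ and $g_2'$ are convex, then $S[g]\ge0$. Equality holds if and only if $g_1$ and $g_2$ are polynomials of degree at most two.

(ii) If $g_+'$ is convex, then $E[g]\ge0$, whatever $g_2-g_1$ may be. Equality holds if and only if $g_+$ is such a polynomial.

(iii) If the convexity is weakened to $g_j'''\ge-\tau$ in (i), or to $g_+'''\ge-\tau$ in (ii), the inequalities hold with $0$ replaced by $-\pi(L^2+\pi^2)\tau/12$.}

\medskip\noindent{\it Proof.} (i) Convexity gives $g_j'(y+u)+g_j'(y-u)\ge2g_j'(y)$. Since the kernels are positive and even, Eq.~(\ref{mass}) yields
\begin{equation}\label{jensen}
P_1\ge\frac\pi3g_1'+\frac\pi6g_2',\qquad P_2\ge\frac\pi3g_2'+\frac\pi6g_1' .
\end{equation}
Also $\Omega(y_B)-\Omega(y_A)=(L/\pi)\langle g_2-g_1\rangle$. Therefore
\begin{equation}\label{step}
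\hat R_1(y_B)+\hat R_2(y_A)-\frac L\pi\langle g_2-g_1\rangle\ge
\pi\left[\frac{g_1'(y_B)}3+\frac{g_1'(y_A)}6\right]+\pi\left[\frac{g_2'(y_A)}3+\frac{g_2'(y_B)}6\right].
\end{equation}
On $[y_A,y_B]$ each $g_j'$ lies below its chord, so
\begin{align*}
g_1(y_B)-\langle g_1\rangle&=\frac1L\int_{y_A}^{y_B}(x-y_A)\,g_1'\,dx\le L\left[\frac{g_1'(y_B)}3+\frac{g_1'(y_A)}6\right],\\
\langle g_2\rangle-g_2(y_A)&=\frac1L\int_{y_A}^{y_B}(y_B-x)\,g_2'\,dx\le L\left[\frac{g_2'(y_A)}3+\frac{g_2'(y_B)}6\right].
\end{align*}
These are the brackets of Eq.~(\ref{step}). Its right side is thus at least $(\pi/L)[g_1(y_B)-g_2(y_A)+\langle g_2-g_1\rangle]$, which proves $S\ge0$. Equality in Eq.~(\ref{jensen}) forces both $g_j'$ to be affine. Conversely, for affine $g_j'$ every step is an equality.

(ii) $\hat R_+=(P_1+P_2)/2$ depends only on $g_+$, so $E[g]=S[(g_+,g_+)]$ and (i) applies.

(iii) For $g_1=g_2=y^3/6$ we have $\hat R_+=\pi y^2/4+\pi^3/24$, because $\int u^2\ln\coth(|u|/2)\,du=\pi^4/12$. For this pair $S=E=\pi(L^2+\pi^2)/12$. Now apply (i) or (ii) to $g_j+\tau y^3/6$. $\square$

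\medskip
The hypothesis is met by every positive combination of powers $s^\epsilon$ with $0\le\epsilon<1$, plus any quadratic polynomials in $\ln s$. This includes the leading terms of the DL and KN models, of two-Pomeron models, and of the forward amplitude of Ref.~\cite{mn}. A slope that is known to be convex only above $y_0$ can be continued downward along a tangent, which only changes $K$.

Part (i) bounds $\langle g_2-g_1\rangle$ from above in terms of four numbers, $g_1$ and $\hat R_1$ at $y_B$ and $g_2$ and $\hat R_2$ at $y_A$. The bound cannot be improved for any values of these numbers. Indeed, take $g_2$ quadratic and $g_2-g_1$ constant. Fix that constant by $S=0$, choose $g_2$ to match the two cross sections, and choose $c$ to match one real part. The other real part is then reproduced as well.

Define the effective intercept $1+\epsilon$ by $g_1(y_B)/g_2(y_A)=e^{\epsilon L}$. In the DL model it is the Pomeron intercept itself. Write $\hat\rho_j=\hat R_j/g_j$. Rearranging $S\ge0$ gives the following result.

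\medskip\noindent{\bf Corollary.} {\it Suppose that $g_1'$ and $g_2'$ are convex, $g_1(y_B)$ and $g_2(y_A)$ are positive, $\langle g_2-g_1\rangle\ge0$, and $L\hat\rho_1(y_B)<\pi$. Then}
\begin{equation}\label{eps}
\epsilon\le\frac1L\ln\frac{\pi+L\hat\rho_2(y_A)}{\pi-L\hat\rho_1(y_B)} .
\end{equation}

The condition $\langle g_2-g_1\rangle\ge0$ means $\Omega(y_B)\ge\Omega(y_A)$. It holds with no Odderon, with a constant real Odderon, and with any Odderon that pushes $R_{pp}$ upward as the energy grows.

\subsection{Theorems at high energies}

We now drop convexity and use unitarity. Singh and Roy \cite{sr} proved that, asymptotically, $d\sigma/dt|_{t=0}\le\sigma_{el}\ln^2s/16m_\pi^2$. Their assumptions are those of the Froissart--Martin bound: partial-wave unitarity, and an absorptive part that is analytic and bounded by a constant times $s^2$ for $t<4m_\pi^2$. With the optical theorem and $\sigma_{el}\le\sigma_{tot}$, this reads
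\begin{equation}\label{U}
\limsup_{y\to\infty}\frac{\sigma_j(1+\rho_j^2)}{y^2}\le C\equiv\frac\pi{m_\pi^2}.
\end{equation}

\noindent{\bf Theorem 2.} {\it Assume Eqs.~(\ref{dr}) and (\ref{U}). Let $\sigma_1$ and $\sigma_2$ be continuous, piecewise $C^1$ and nondecreasing for $y\ge y_0$.

(i) If $\Sigma=\sigma_1+\sigma_2\to\infty$, at any rate, then
\begin{equation}\label{pom}
\frac2Y\int_{Y/2}^Y\left(\frac{\sigma_2-\sigma_1}{\sigma_2+\sigma_1}\right)^2dy=O\!\left(\Sigma(Y/2)^{-1/2}\right)\to0 .
\end{equation}

(ii) If $\sigma_+=ky^2+o(y^{3/2})$ with $k>0$, then $k\le C$ and, with $W=\sqrt{k(C-k)}$,}
\begin{equation}\label{max}
\limsup_{y\to\infty}\frac{|\Delta\sigma|}{y^{3/2}}\le\sqrt{8\pi kW},\qquad
\limsup_{y\to\infty}|\Delta\rho|\le\frac{2W}k .
\end{equation}

\noindent{\it Proof.} Take $g_j=\sigma_j$ above $y_0$ and constant below. Then $P_1,P_2\ge0$, and the Lemma gives
\begin{equation}\label{sand}
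-R_2-o(1)\le\Omega\le R_1+o(1),\qquad \pi\Omega'=\Delta\sigma .
\end{equation}
By Eq.~(\ref{U}),
\begin{equation}\label{Rb}
R_j^2\le\sigma_j\left[(C+o(1))y^2-\sigma_j\right].
\end{equation}
Hence $|\Omega|\le A_0\,y\,\Sigma^{1/2}$ at large $y$, for some constant $A_0$.

(i) The integral in Eq.~(\ref{pom}) equals $\pi\int(\Delta\sigma/\Sigma^2)\,\Omega'dy$. Integrate by parts. Since $|\Delta\sigma|\le\Sigma$, each boundary term is at most $\pi A_0Y\,\Sigma(Y/2)^{-1/2}$. Monotonicity gives $|\Delta\sigma'|\le\Sigma'$, so $|(\Delta\sigma/\Sigma^2)'|\le3\Sigma'/\Sigma^2$. The remaining integral is then at most
\[
3\pi A_0Y\int_{Y/2}^Y\Sigma^{-3/2}\Sigma'\,dy\le6\pi A_0Y\,\Sigma(Y/2)^{-1/2}.
\]

(ii) We use the argument behind Landau's inequality for derivatives \cite{landau}. Fix $H>0$ and put $h=H\sqrt y$. Uniformly for $|u|\le h$, monotonicity gives
\[
|\Delta\sigma(y+u)-\Delta\sigma(y)|\le2\,|\sigma_+(y+u)-\sigma_+(y)|=4ky|u|+o(y^{3/2}).
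\]
Integrating over $-h\le u\le h$,
\begin{equation}\label{land}
2h\,|\Delta\sigma(y)|\le\pi\,|\Omega(y+h)-\Omega(y-h)|+4kyh^2+o(y^2).
\end{equation}
As $\Omega=O(y^2)$, this first shows that $\Delta\sigma=O(y^{3/2})$, so $\sigma_j/y^2\to k$ in both channels. Equation (\ref{Rb}) now gives $k\le C$ and $|R_j|\le(W+o(1))y^2$, which is the bound on $\Delta\rho$. By Eq.~(\ref{sand}) also $|\Omega|\le(W+o(1))y^2$. Returning to Eq.~(\ref{land}), we find $\limsup|\Delta\sigma|/y^{3/2}\le\pi W/H+2kH$. The infimum over $H$ is $\sqrt{8\pi kW}$. $\square$

\subsection{Analytic models}

We next show that the exponent $3/2$ is not a defect of the proof. In this subsection the proton mass is neglected, so that the cuts start at $\nu=0$. We use the profile function $\Gamma$,
\begin{equation}\label{Fb}
F(\nu,t)=4\pi i\nu\int_0^\infty b\,db\,J_0(b\sqrt{-t})\,\Gamma(\nu,b),\qquad {\rm Im}\,\nu\ge0 .
\end{equation}
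For $\nu>0$ and real $t$, crossing means $F_1=F(\nu,t)$ and $F_2=F(-\nu,t)^*$. Unitarity in both channels means $|1-\Gamma|\le1$, that is ${\rm Re}(1/\Gamma)\ge1/2$, for real $\nu$ of either sign.

\medskip\noindent{\bf Theorem 3.} {\it Let $0<k<C$. There are amplitudes (\ref{Fb}) that are unitary in this sense, obey twice subtracted dispersion relations for $|t|<4m_\pi^2$, have increasing cross sections at large $y$ with $\sigma_+=ky^2+O(y)$, and come arbitrarily close to both bounds in Eq.~(\ref{max}).}

\medskip\noindent{\it Proof.} Let $\psi$ be a real trigonometric polynomial, of any period, with
\begin{equation}\label{psi}
\max|\psi|<W,\qquad \max|\psi''|<16k/\pi .
\end{equation}
Choose $\lambda\in(0,1)$ such that $k^2+\max\psi^2<\lambda^2Ck$. With $\mu=2m_\pi$, $\zeta=\ln(-i\nu)$ and $\xi=\ln(\Lambda-i\nu)$, take the rational ($U$-matrix) form
\begin{equation}\label{Gam}
\frac1\Gamma=\frac1\gamma+e^{\mu b-\lambda\zeta},\qquad \gamma=\frac2{\lambda^2C}\left[k-i\psi(\sqrt\xi)\right].
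\end{equation}

{\it Unitarity and analyticity.} For real arguments of $\psi$, the choice of $\lambda$ places $\gamma$ in a compact subset of the disc $|1-\gamma|<1$. For ${\rm Im}\,\nu\ge0$ we have $|{\rm Im}\sqrt\xi|\le\pi/(4\sqrt{\ln\Lambda})$. So, if $\Lambda$ is large, the same holds throughout the upper half plane. Since $|{\rm Im}\,\zeta|\le\pi/2$,
\[
{\rm Re}\,\frac1\Gamma\ge\frac12+|\nu|^{-\lambda}e^{\mu b}\cos\frac{\pi\lambda}2 .
\]
This proves unitarity. It also gives $|\Gamma|\le{\rm const}\,|\nu|^\lambda e^{-\mu b}$. Hence $F$ is analytic for ${\rm Im}\,\nu>0$ and $|t|<\mu^2$, and at fixed $t$ it is bounded by a constant times $|\nu|^{1+\lambda}$. Two subtractions suffice.

{\it Forward amplitude.} Write $F(\nu,0)=i\nu G(\zeta)$. The $b$ integral is a Fermi integral, and $G=-C\gamma\,{\rm Li}_2(-e^{\lambda\zeta}/\gamma)$. The inversion formula for the dilogarithm gives
\begin{equation}\label{G}
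G=\left[k-i\psi(\sqrt\xi)\right]\left[\left(\zeta-\frac{\ln\gamma}\lambda\right)^2+\frac{\pi^2}{3\lambda^2}+\frac2{\lambda^2}{\rm Li}_2(-\gamma e^{-\lambda\zeta})\right].
\end{equation}
At large ${\rm Re}\,\zeta$, the last term and $\xi-\zeta$ are exponentially small, together with their derivatives. The functions $\psi$ and $\ln\gamma$ are bounded analytic functions of $\sqrt\xi$ in a strip around the real axis, so each $\zeta$ derivative acting on them gains a factor $y^{-1/2}$. Therefore
\[
G=k\zeta^2-i\zeta^2\psi(\sqrt\zeta)+N(\zeta),\qquad N=O(y),\quad N'=O(\sqrt y).
\]
The observables are $\sigma_{1,2}={\rm Re}\,G(y\mp i\pi/2)$ and $R_{1,2}=\mp{\rm Im}\,G(y\mp i\pi/2)$. Expanding about $\zeta=y$,
\begin{align*}
\sigma_{1,2}&=ky^2\mp\frac\pi4\,y^{3/2}\psi'(\sqrt y)+O(y),\\
\sigma_{1,2}'&=y\left[2k\mp\frac\pi8\,\psi''(\sqrt y)\right]+O(\sqrt y),\\
R_{1,2}&=\pm y^2\psi(\sqrt y)+O(y).
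\end{align*}
By Eq.~(\ref{psi}), both cross sections increase at large $y$ and Eq.~(\ref{U}) holds. Moreover
\begin{equation}\label{lims}
\limsup\frac{|\Delta\sigma|}{y^{3/2}}=\frac\pi2\max|\psi'|,\qquad \limsup|\Delta\rho|=\frac2k\max|\psi| .
\end{equation}

{\it Approach to the bounds.} Take $V<W$ and $M<16k/\pi$. Let $\psi_0$ be the periodic $C^1$ function made of parabolic arcs, with $\psi_0''=\mp M$ and extrema $\pm V$. Then $\max|\psi_0'|=\sqrt{2VM}$. Its Fej\'er means obey $|\psi|\le V$ and $|\psi''|\le M$, and they converge uniformly to $\psi_0$ together with their first derivatives. As $V\to W$ and $M\to16k/\pi$, the two quantities in Eq.~(\ref{lims}) tend to $(\pi/2)\sqrt{32kW/\pi}=\sqrt{8\pi kW}$ and $2W/k$. $\square$

\medskip
Two other choices in Eq.~(\ref{Gam}) complete the picture.

For constant $\psi$, Eq.~(\ref{G}) is a KN amplitude up to power corrections, with $\Delta\sigma\simeq\Delta B\,y$ and $\Delta B=2\pi\psi$. Every $|\Delta B|<2\pi W$ is thus realized. The bound $|\Omega|\le(W+o(1))y^2$ excludes $|\Delta B|>2\pi W$. Gauron, \L ukaszuk and Nicolescu \cite{gln} first argued that the maximal Odderon is compatible with $s$-channel unitarity, and this gives its full allowed range.

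Next replace $\psi(\sqrt\xi)$ by $\kappa\sin\xi$, with $\kappa$ small and $k<\lambda^2C$. Then $\gamma$ stays in the unitarity disc, and
\[
\sigma_{1,2}=y^2\,[k\mp\kappa\sinh(\pi/2)\cos y]+O(y).
\]
This violates Eq.~(\ref{pom}), so monotonicity cannot simply be dropped from Theorem 2.

\section{Comparison with the data and results}

Secondary Reggeons do not have a convex slope and must be allowed for. Write $\sigma_j=g_j+r_j$, where $g$ obeys the hypothesis of Theorem 1 and $r$ contains the Reggeons. We neglect the $O(\nu^{-2})$ remainder of the Lemma. By linearity, the expressions (\ref{S}) and (\ref{E}), evaluated with the physical $\sigma_j$ and $R_j$, are at least $-\delta$. For an even Reggeon proportional to $s^{-\eta}$, which has $\hat R_+=-r_+\tan(\pi\eta/2)$,
\begin{equation}\label{delta}
\delta=r_+(y_A)\left[(1+e^{-\eta L})\tan\frac{\pi\eta}2-\frac\pi L(1-e^{-\eta L})\right]-\frac K{\nu_A}-\frac K{\nu_B}.
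\end{equation}
Odd Reggeons drop out of $E$. In our use of $S$ they contribute less than 0.01 mb.

We take $\delta$ large enough to cover the Reggeon terms and subtraction constants of all sixteen ALM fits. For example, their DL fit with $r_+=58\,s^{-0.35}$ mb gives $\delta=0.17$ mb when $\sqrt{s_A}=541$ GeV, and $1.25$ mb when $\sqrt{s_A}=52.8$ GeV. We adopt $\delta=0.2$ mb and $1.4$ mb, respectively. In both cases $\sqrt{s_B}=13$ TeV.

{\it From 541 GeV to 13 TeV.} Here $L=6.359$, $\pi/L=0.494$ and $L/\pi+\pi/L=2.518$. Theorem 1(i) becomes
\begin{equation}\label{ds}
\langle\Delta\sigma\rangle\le0.397\left\{R_{pp}(y_B)+R_{\bar pp}(y_A)-0.494\,[\sigma_{pp}(y_B)-\sigma_{\bar pp}(y_A)]+\delta\right\}.
\end{equation}
For ensemble I the braces contain $10.26+8.40-21.00+0.2=-2.14$ mb, with an error of 1.81 mb.

Removing the ALM Reggeons raises $\rho$ by at most about 0.005 at 541 GeV and 0.001 at 13 TeV. We apply these full shifts in Eq.~(\ref{eps}). For ensemble I this gives $\epsilon\le\ln(4.032/2.512)/6.359=0.074$.

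{\it From 52.8 GeV to 13 TeV.} Here $L=11.01$ and $\pi/L=0.2853$. Theorem 1(ii) gives, at 13 TeV,
\begin{equation}\label{Q}
\sigma_{pp}\left(\frac\pi L-\rho_{pp}\right)+\sigma_{\bar pp}\left(\frac\pi L-\rho_{\bar pp}\right)\le Q\equiv2\left[\delta+R_+(y_A)+\frac\pi L\sigma_+(y_A)\right]=35.1\pm0.8\ {\rm mb}.
\end{equation}
No assumption on the odd amplitude enters. Two consequences follow:
\begin{align}
\rho_{pp}\ge\rho_{\bar pp}\quad&\Longrightarrow\quad\sigma_{\bar pp}\le\frac Q{\pi/L-\rho_{pp}}-\sigma_{pp},\label{c1}\\
\sigma_{\bar pp}\ge\sigma_{pp}\quad&\Longrightarrow\quad\Delta\rho\ge\frac{2\pi}L-2\rho_{pp}-\frac Q{\sigma_{pp}}.\label{c2}
\end{align}
The second uses $Q>\sigma_{pp}(\pi/L-\rho_{pp})$, which holds in all ensembles. If $\sigma_{\bar pp}$ lies somewhat below $\sigma_{pp}$, the bound (\ref{c2}) decreases by only about 0.0014 per mb. Table~\ref{res} collects the results.

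\begin{table}[h]
\caption{Bounds from Theorem 1. The errors are those of the bounds themselves.}\label{res}
\begin{ruledtabular}
\begin{tabular}{lccc}
Ensemble & I & II & III\\ \hline
Upper bound on $\epsilon$, Eq.~(\ref{eps}) & $0.074\pm0.006$ & $0.075\pm0.005$ & $0.071\pm0.005$\\
One-sided 95\% limit on $\epsilon$ & 0.084 & 0.084 & 0.080\\
Upper bound on $\langle\Delta\sigma\rangle$ (mb), Eq.~(\ref{ds}) & $-0.85\pm0.72$ & $-1.67\pm0.78$ & $-2.11\pm0.79$\\
Upper bound on $\sigma_{\bar pp}$ (mb), Eq.~(\ref{c1}) & $83\pm12$ & $79\pm11$ & $69\pm10$\\
Lower bound on $\Delta\rho$, Eq.~(\ref{c2}) & $0.039\pm0.024$ & $0.053\pm0.022$ & $0.073\pm0.022$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions and final remarks}

We summarize the results under five headings.

{\it Subtraction constants.} The odd constant $c$ cancels exactly in Theorem 1. The even constant enters only through $K/\nu$, which for $K\approx300$ mb GeV$^2$ is $10^{-3}$ mb at 541 GeV. The sensitivity to $K$ found in fits is therefore absent from Eqs.~(\ref{eps}) and (\ref{ds}).

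{\it Bounds for the Pomeron intercept.} Under the hypotheses of the Corollary, $1+\epsilon<1.085$ at 95\% C.L. in all three ensembles. The ALM value 1.094 is a one standard deviation limit within the DL model. With that convention our limit is 1.081, and it holds for an infinite-dimensional class that contains the DL model.

Equation (\ref{eps}) also shows why including $\rho$ restrains the rise of $\sigma_{tot}$: the $\rho$ data set a ceiling that no model of the class can exceed. The cross sections alone give $\epsilon\approx0.083$ (ATLAS) and $0.091$ (TOTEM), near or above this ceiling. The bound is thus also a test of the class, and the TOTEM data strain it.

{\it Odderon.} Within the class, the data favor $\sigma_{pp}>\sigma_{\bar pp}$ on average between 541 GeV and 13 TeV, by 1.2 to 2.7 standard deviations. For $\rho_{pp}>\rho_{\bar pp}$ to persist at 13 TeV, $\sigma_{\bar pp}$ would have to lie 20 to 40 mb below $\sigma_{pp}$ (central values). If $\sigma_{\bar pp}\ge\sigma_{pp}$, that ordering of the $\rho$ values is disfavored by 1.7 to 3.3 standard deviations. The preferred sign agrees with the fits of Refs.~\cite{mn,pras}. The new point is that it does not depend on the form of the odd amplitude.

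{\it Asymptotic theorems.} Suppose $\sigma_+\simeq k\ln^2s$. The largest growth of $\Delta\sigma$ is $\ln s$ for amplitudes of KN type, $\ln^{3/2}s$ for rising cross sections as in Theorem 2, and $\ln^2s$ in general. The statement $|\Delta\sigma|\le{\rm const}\,\sigma_+/\ln s$ therefore does not follow from analyticity, crossing and impact-parameter unitarity, even when both cross sections rise. Equations (\ref{pom}) and (\ref{max}) replace it.

{\it Limitations.} The numbers in Table~\ref{res} are more general than those of a global fit, but they are not more precise, and they do not establish an Odderon. They depend on three inputs.
\begin{itemize}
\item The convexity of the slope is a hypothesis. By Theorem 1(iii), each 0.1 mb of $\tau$ relaxes Eq.~(\ref{ds}) by 0.5 mb. A slowing of the rise is thus an alternative to the Odderon.
\item Larger secondary Reggeons would increase $\delta$. Each additional mb lowers the bound (\ref{c2}) by about 0.02.
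\item We use the published errors on $\rho$. A model uncertainty of 0.02 at 13 TeV, as estimated in Ref.~\cite{cs}, would remove most of the significance.
\end{itemize}
Theorems 2 and 3 involve none of these inputs. The amplitudes of Theorem 3 satisfy unitarity in the impact-parameter form. We have not imposed $t$-channel or multiparticle unitarity on them, so the objection of Ref.~\cite{kmr} to the maximal Odderon is neither confirmed nor answered here.

\begin{thebibliography}{99}
\bibitem{alm} R. F. \'Avila, E. G. S. Luna and M. J. Menon, Phys. Rev. D {\bf 67}, 054020 (2003), hep-ph/0212234.
\bibitem{dl} A. Donnachie and P. V. Landshoff, Phys. Lett. B {\bf 296}, 227 (1992).
\bibitem{ln} L. \L ukaszuk and B. Nicolescu, Lett. Nuovo Cimento {\bf 8}, 405 (1973).
\bibitem{kn} K. Kang and B. Nicolescu, Phys. Rev. D {\bf 11}, 2461 (1975).
\bibitem{lm} E. G. S. Luna and M. J. Menon, Phys. Lett. B {\bf 565}, 123 (2003).
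\bibitem{totem} TOTEM Collaboration, Eur. Phys. J. C {\bf 79}, 785 (2019).
\bibitem{atlas} ATLAS Collaboration, Eur. Phys. J. C {\bf 83}, 441 (2023).
\bibitem{mn} E. Martynov and B. Nicolescu, Phys. Lett. B {\bf 778}, 414 (2018).
\bibitem{pras} M. Prasza\l owicz, arXiv:2607.16907.
\bibitem{kmr13} V. A. Khoze, A. D. Martin and M. G. Ryskin, Phys. Rev. D {\bf 97}, 034019 (2018).
\bibitem{cs} J. R. Cudell and O. V. Selyugin, arXiv:1901.05863.
\bibitem{fmo} E. Martynov and B. Nicolescu, arXiv:1810.08930.
\bibitem{eden} R. J. Eden, Phys. Rev. Lett. {\bf 16}, 39 (1966); Rev. Mod. Phys. {\bf 43}, 15 (1971).
\bibitem{rs} S. M. Roy and V. Singh, Phys. Lett. B {\bf 32}, 50 (1970).
\bibitem{tl} T. N. Truong and W. S. Lam, Phys. Rev. D {\bf 6}, 2875 (1972).
\bibitem{gt} G. Grunberg and T. N. Truong, Phys. Rev. Lett. {\bf 31}, 63 (1973).
\bibitem{vm} Yu. S. Vernov and M. N. Mnatsakanova, Theor. Math. Phys. {\bf 132}, 1059 (2002).
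\bibitem{isr} N. Amos {\it et al.}, Nucl. Phys. B {\bf 262}, 689 (1985).
\bibitem{ua4} UA4 Collaboration, Phys. Lett. B {\bf 147}, 392 (1984); UA4/2 Collaboration, Phys. Lett. B {\bf 316}, 448 (1993).
\bibitem{bode} H. W. Bode, {\it Network Analysis and Feedback Amplifier Design} (Van Nostrand, New York, 1945).
\bibitem{mw} A. Martin and T. T. Wu, arXiv:1708.08372.
\bibitem{bks} J. B. Bronzan, G. L. Kane and U. P. Sukhatme, Phys. Lett. B {\bf 49}, 272 (1974).
\bibitem{sr} V. Singh and S. M. Roy, Ann. Phys. (N.Y.) {\bf 57}, 461 (1970).
\bibitem{landau} E. Landau, Proc. London Math. Soc. {\bf 13}, 43 (1913).
\bibitem{gln} P. Gauron, L. \L ukaszuk and B. Nicolescu, Phys. Lett. B {\bf 294}, 298 (1992).
\bibitem{kmr} V. A. Khoze, A. D. Martin and M. G. Ryskin, Phys. Lett. B {\bf 780}, 352 (2018).
\end{thebibliography}

\end{document}
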